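# Optimal-transport rank measures of association: exact consistency conditions, a sharp Berry–Esseen bound, and the detection boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb, Ghosal and Sen introduced a distribution-free measure of association built from optimal-transport ranks, a kernel and a graph. They proved weak consistency under a Hölder condition, and a null central limit theorem for polylogarithmic degrees. We characterize the graphs that give consistency, and obtain almost sure convergence without smoothness. We prove a null Berry–Esseen bound of the sharp order $\sqrt{k/n}$ for degrees of order $k$, as a case of a new bound for general double-indexed permutation statistics. We also find the exact local power for all $k=o(n)$, for regular graphs and, after a recentring, for irregular ones. The detection boundary is $(nk)^{-1/4}$ in every dimension.

## 1. Setting and previous results

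Let $(X_i,Y_i)$ be i.i.d. with law $\mu$ on $\mathbb R^{d_1}\times\mathbb R^{d_2}$. Only the marginals $P,Q$ are assumed absolutely continuous. Write $\lambda$ for the uniform law on a unit cube. Let $R_P,R_Q$ be the Brenier–McCann maps from $P,Q$ to $\lambda$; they are almost everywhere invertible.

For each $n\ge4$, fix grids of distinct points $u_1,\dots,u_n\in[0,1]^{d_1}$ and $v_1,\dots,v_n\in[0,1]^{d_2}$, whose empirical measures converge weakly to $\lambda$. Match each marginal sample to its grid by minimizing total squared distance. Relabel the pairs so that $X_a$ is matched to $u_a$, and let $Y_a$ be matched to $v_{\pi(a)}$. Under independence, $\pi$ is a uniform permutation.

Put $U_a=R_P(X_a)$ and $V_a=R_Q(Y_a)$, and let $(U,V)$ be a generic such pair. Given the $\sigma$-field $\mathcal X$ of the $X$-sample, the $V_a$ are independent, with the laws of $V$ given $U=U_a$.

Let $K(v,v')=\langle\phi(v),\phi(v')\rangle$ be a continuous, nonconstant, positive semidefinite kernel on $[0,1]^{d_2}$. Here $\phi$ is a continuous map into a separable Hilbert space. Set
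$$m=\int\phi\,d\lambda,\quad \psi=\phi-m,\quad D=\int|\psi|^2d\lambda,\quad \tau^2=\iint\langle\psi(v),\psi(v')\rangle^2\,dv\,dv'.$$
Both $D$ and $\tau$ are positive. The measure of Deb, Ghosal and Sen [1] is
$$\eta(\mu)=\|g\|_2^2/D,\qquad g(u)=E[\psi(V)\mid U=u].$$

*Weights* are deterministic numbers $w_{ab}\ge0$ with $w_{aa}=0$ and $\sum_bw_{ab}=1$. A graph on the $u$-grid gives $w_{ab}=\mathbf 1\{a\sim b\}/\deg(a)$. Write
$$c_b=\sum_aw_{ab},\qquad c_*=\max_bc_b,\qquad \ell_n=\frac1n\sum_{a,b}w_{ab}|u_a-u_b|.$$
With $K_{ij}=K(v_i,v_j)$, the estimator of [1] is
$$\hat\eta_n=\frac{T}{nD_n},\qquad T=\sum_{a,b}w_{ab}K_{\pi(a)\pi(b)}-nF_n,$$
where $F_n=\frac1{n(n-1)}\sum_{i\ne j}K_{ij}\to|m|^2$ and $D_n=\frac1n\sum_iK_{ii}-F_n\to D$.

The best previous results that I know are the following.

**Consistency.** Theorem 3.1 of [1] gives convergence in probability. It assumes Hölder continuity of $(u,u')\mapsto\langle m+g(u),m+g(u')\rangle$, and graph conditions that imply $c_*=O(1)$ and $\ell_n\to0$. Consistency without smoothness is known for related coefficients that are not distribution-free for multivariate $X$ [2, 3].

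**Null distribution.** Theorem 3.3 of [1] gives asymptotic normality, without a rate, for polylogarithmic degrees and under an assumed variance lower bound. For $d_1=d_2=1$, Lin and Han [4] allow $k=o(n^{1/4})$ neighbours.

For general double-indexed permutation statistics, Liu, Shao and Xu [5] prove a moderate deviation theorem. Its error in the central range is of order $\epsilon+\sqrt n\epsilon^2+n\epsilon^3$, where $\epsilon$ bounds certain row sums of the standardized array. When $\epsilon\asymp\sqrt{k/n}$, this requires $k=o(n^{1/3})$. For some two-sample edge counts, where the labels are binary, Zhu and Chen [6] obtain normality for all $k=o(n)$.

**Local power.** This is open question (c) of [1], whose authors expect a "blessing of dimensionality" beyond dimension 8. For $d_1=d_2=1$, Chatterjee's coefficient has boundary $n^{-1/4}$ [7]. Azadkia and Dette [8] find the exact power of a kernel estimator for bivariate Gaussian copulas, with boundaries approaching $n^{-3/8}$. Lin and Han [4] give sufficient bivariate detection rates approaching $n^{-1/2}$, outside the range of their limit theorem.

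## 2. Results

### Consistency

For a function $h$ on $[0,1]^{d_1}$, put
$$\Delta_n(h)=\frac1n\sum_{a,b}w_{ab}|h(U_a)-h(U_b)|.$$

**Theorem 1.**

(a) *Fix $K,P,Q$ and any sequence of weights. Then $\hat\eta_n\to\eta(\mu)$ in probability for every $\mu$ with marginals $P,Q$ if and only if*
$$E\Delta_n(\mathbf 1_B)\to0\quad\text{for every Borel }B\subset[0,1]^{d_1}.\tag{C}$$

(b) *Suppose that*
$$\lim_{N\to\infty}\limsup_n\frac1n\sum_bc_b\mathbf 1\{c_b>N\}=0.\tag{UI}$$
*Then (C) is equivalent to $\ell_n\to0$. In that case $\hat\eta_n\to\eta(\mu)$ almost surely, for every $\mu$ with absolutely continuous marginals.*

Minimum spanning trees and $k$-nearest-neighbour graphs with $k=o(n)$ have $\ell_n\to0$, and $c_*=O(1)$ by the usual cone bound on degrees. Section 4 shows that (UI) cannot be dropped from (b).

### Null distribution

For a nonconstant random variable $W$, let $d_K(W)$ be the Kolmogorov distance between $(W-EW)/\sqrt{\operatorname{Var}W}$ and $N(0,1)$.

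**Theorem 2.** *Let $\pi$ be a uniform permutation of $n\ge4$ points, and let $W=\sum_{a\le b}t_{ab}(\pi(a),\pi(b))$ be nonconstant, where the $t_{ab}$ are arbitrary real functions. Suppose $|t_{ab}|\le M_{ab}=M_{ba}$, and put $M=\max_a\sum_bM_{ab}$. Then*
$$d_K(W)\le\frac{1260\,M}{\sqrt{\operatorname{Var}W}}.$$

**Corollary 3.** *Suppose $X,Y$ are independent and $c_*\le c$. Whenever $T$ is nonconstant,*
$$d_K(\hat\eta_n)\le C\Big(\sum_{a,b}w_{ab}^2\Big)^{-1/2},$$
*where $C$ depends only on $c$, $K$ and the grids. For graphs with degrees at most $k$, the bound is at most $C\sqrt{k/n}$. The bound tends to zero whenever $\ell_n\to0$.*

So, when $c_*$ is bounded, universal consistency already implies null asymptotic normality.

The rate is sharp. Take $r$ disjoint cliques of size $n/r$, with $d_2=1$, $v_j=j/n$ and $K(v,v')=vv'$. Then $T$ is an affine function of the Kruskal–Wallis statistic. For fixed $r\geq2$, its standardized limit is a standardized $\chi^2_{r-1}$. By the Edgeworth expansion, this limit is at distance of order $r^{-1/2}\sim\sqrt{k/n}$ from the normal law.

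### Local power

For a symmetric $N\times N$ array $A$, we ignore the diagonal. Write $A_{a\cdot}$ for its row sums, $A_{\cdot\cdot}$ for its total, and $\|A\|^2=\sum_{a\ne b}A_{ab}^2$. Its *U-centring* [9] is
$$\tilde A_{ab}=A_{ab}-x_a-x_b,\qquad x_a=\frac{A_{a\cdot}}{N-2}-\frac{A_{\cdot\cdot}}{2(N-1)(N-2)},\qquad \tilde A_{aa}=0.$$
This is the orthogonal projection onto arrays with zero row sums. It annihilates all arrays of the form $y_a+y_b$.

Let $s_{ab}=(w_{ab}+w_{ba})/2$ and define
$$T^\circ=\sum_{a\ne b}\tilde s_{ab}K_{\pi(a)\pi(b)}=\sum_{a\ne b}w_{ab}\tilde K_{\pi(a)\pi(b)}.$$
Since $s_{a\cdot}=(1+c_a)/2$,
$$T=T^\circ+L,\qquad L=\frac1{n-2}\sum_a(c_a-1)K_{\pi(a)\cdot}.\tag{1}$$
In particular, **$T=T^\circ$ for regular undirected graphs**. In general $T^\circ$ is distribution-free, and Theorem 1 and Corollary 3 also hold for $T^\circ/(nD_n)$. Let $\sigma_n^2$ be the null variance of $T^\circ$.

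Consider laws $\mu_n$ whose marginals are absolutely continuous and converge weakly to absolutely continuous laws. Define $(U,V)$ and $g_n$ from $\mu_n$ as above. Assume, for some positive $\delta_n\to0$:

- **(A1)** The law of $(U,V)$ is the sum of a nonnegative product measure and a nonnegative measure $\rho_n$. The marginals of $\rho_n$ have densities at most $\delta_nH_1$ and $\delta_nH_2$, for fixed $H_1\in L^2(\lambda)$ and $H_2\in L^1(\lambda)$.
- **(A2)** $g_n/\delta_n\to\gamma\ne0$ in $L^2(\lambda)$.

**Theorem 4.** *Assume $c_*=O(1)$, $\ell_n\to0$, (A1) and (A2). Put $\theta_n=nD\,\eta(\mu_n)/\sigma_n$.*

(i) *If $\theta_n$ is bounded, then $T^\circ/\sigma_n-\theta_n\Rightarrow N(0,1)$.*

(ii) *If $\theta_n\to\infty$, then $T^\circ/(\sigma_n\theta_n)\to1$ in probability.*

*Hence the level-$\alpha$ test that rejects for large $T^\circ$ has power*
$$\Phi\big(\theta_n-\Phi^{-1}(1-\alpha)\big)+o(1).$$
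*The same conclusions hold for $T$ if $\sum_b(c_b-1)^2=o(\sigma_n)$.*

For degrees of order $k$, (4) below gives $\theta_n\asymp\sqrt{nk}\,\delta_n^2$. The detection boundary is therefore
$$\delta_n\asymp(nk)^{-1/4}\qquad\text{for all }d_1,d_2\text{ and all }k=o(n).$$
It comes arbitrarily close to $n^{-1/2}$. There is no blessing of dimensionality for regular graphs, or for the recentred statistic.

The assumptions cover the following models.

*Mixtures.* Take $\mu_n=(1-\delta_n)P\otimes Q+\delta_n\mu^*$, where $\mu^*$ is any coupling of $P,Q$ with $\eta(\mu^*)>0$. The coupling may be singular.

*Smooth families.* Let $K$ be characteristic. Let $\mu_n$ have marginals $P,Q$ and density $f_n$ relative to $P\otimes Q$. Suppose that $(f_n-1)/\delta_n$ has a nonzero limit in $L^2(P\otimes Q)$, which gives (A2). Suppose also that
$$f_n(x,y)\ge e^{-\delta_nh_1(x)}e^{-\delta_nh_2(y)},\qquad 0\le h_1\in L^2(P),\quad 0\le h_2\in L^1(Q).$$
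Then (A1) follows from $1-e^{-t}\le t$. This includes Gaussian vectors with fixed nondegenerate marginals and cross-covariance $\delta_n\Sigma\ne0$, because there $|\log f_n|\le C\delta_n(1+|x|^2+|y|^2)$.

I do not obtain a central limit theorem under fixed alternatives, nor the contribution of $L$ to the power when the last condition of Theorem 4 fails.

## 3. Preliminaries

### Ranks

Locally uniform convergence of empirical ranks is a known phenomenon; see, for example, [10]. We need a version without regularity assumptions. It applies equally to the $X$-sample.

**Lemma 5.** *Let $Q_n\to Q$ weakly, with all these laws absolutely continuous. Let $Y_1,\dots,Y_n$ be i.i.d. from $Q_n$, with empirical ranks $\hat V_i$ and population ranks $V_i=R_{Q_n}(Y_i)$. For each $\epsilon>0$ there are deterministic Borel sets $G_n$, with $\lambda(G_n^c)\le\epsilon$ for large $n$, such that almost surely, for all large $n$,*
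$$|\hat V_i-V_i|\le\epsilon\quad\text{whenever }V_i\in G_n.$$
*If $Q_n\equiv Q$, one can take $G_n\equiv G$. In all cases, $n^{-1}\sum_i|\hat V_i-V_i|\to0$ almost surely.*

*Proof.* We use two facts from McCann [11]. First, $\varpi=(\mathrm{id},R_Q)_\#Q$ is the only coupling of $Q$ and $\lambda$ with cyclically monotone support. Second, weak limits preserve cyclical monotonicity of the support.

The measures $(\mathrm{id},R_{Q_n})_\#Q_n$ and $n^{-1}\sum_i\delta_{(Y_i,\hat V_i)}$ have cyclically monotone supports. Their marginals converge to $Q$ and $\lambda$ almost surely, by Hoeffding's inequality and Borel–Cantelli. So both sequences converge to $\varpi$.

Every point of $\operatorname{supp}\varpi$ is then a limit of support points of either sequence. By monotonicity, every limit point $(y,v)$ of such support points satisfies $v\in\mathcal M(y)$, where
$$\mathcal M(y)=\{v\in[0,1]^{d_2}:\langle y-y',v-v'\rangle\ge0\ \text{ for all }(y',v')\in\operatorname{supp}\varpi\}.$$

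By Lusin's and Lebesgue's theorems, $Q$-almost every $y$ is a density point of a set $B\ni y$ on which $R_Q$ is continuous and has its graph in $\operatorname{supp}\varpi$. For any unit vector $e$, let $y'\to y$ within $B$ with $(y'-y)/|y'-y|\to e$. This gives $\langle e,v-R_Q(y)\rangle\le0$ for all $v\in\mathcal M(y)$. Hence $\mathcal M(y)=\{R_Q(y)\}$.

Choose a compact set of such points with $Q$-measure greater than $1-\epsilon$. Since $\mathcal M$ has closed graph, this set has a compact neighbourhood $B'$ on which $\operatorname{diam}\mathcal M<\epsilon$. Eventually $Q_n(B')>1-\epsilon$.

If for infinitely many $n$ some $Y_i\in B'$ had $|\hat V_i-V_i|>\epsilon$, a convergent subsequence would contradict the diameter bound. So we may take $G_n=\{v:R_{Q_n}^{-1}(v)\in B'\}$. The last assertion follows because, almost surely, the fraction of $V_i$ outside $G_n$ is eventually at most $2\epsilon$. ∎

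### Arrays

**(F1)** If the absolute row sums of $A$ are $O(1)$, then $\max_a|x_a|=O(1/N)$. Hence $\tilde A$ has bounded absolute row sums, and $\|\tilde A\|^2=\|A\|^2-O(1)$.

**(F2)** Put $K^\circ_{ij}=\langle\psi(v_i),\psi(v_j)\rangle$. The arrays $K$ and $K^\circ$ have the same U-centring, and the row sums of $K^\circ$ are uniformly $o(n)$. Therefore
$$\max_{i\ne j}|\tilde K_{ij}-K^\circ_{ij}|\to0,\qquad \|\tilde K\|^2/n^2\to\tau^2.\tag{2}$$
This remains true after deleting any $o(n)$ grid points.

**(F3)** For symmetric arrays $A,B$ and a uniform permutation $\pi$, the classical variance formula is
$$\operatorname{Var}\sum_{a\ne b}A_{ab}B_{\pi(a)\pi(b)}=\frac{2\|\tilde A\|^2\|\tilde B\|^2}{N(N-3)}+\frac{4\,r(A)\,r(B)}{(N-1)(N-2)^2},\tag{3}$$
where $r(A)=\sum_a(A_{a\cdot}-A_{\cdot\cdot}/N)^2$. Indeed, symmetric arrays split into irreducible representations of dimensions $1$, $N-1$ and $N(N-3)/2$. The last two components of $A$ have squared norms $2r(A)/(N-2)$ and $\|\tilde A\|^2$, so (3) is Schur orthogonality.

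When $c_*=O(1)$, these facts give
$$\operatorname{Var}_0T\ge\sigma_n^2=(2\tau^2+o(1))\|\tilde s\|^2,\qquad \tfrac12\sum w_{ab}^2-O(1)\le\|\tilde s\|^2\le\sum w_{ab}^2.\tag{4}$$

Finally, $\ell_n\to0$ implies $\sum w_{ab}^2\to\infty$. At least half of the total weight $n$ lies on pairs with $|u_a-u_b|\le2\ell_n$. There are $o(n^2)$ such pairs, so Cauchy–Schwarz gives the claim.

## 4. Proof of Theorem 1

The approximation by continuous functions below follows Stone [12]. Put $f=m+g$ and
$$J_n=\frac1n\sum w_{ab}K_{\pi(a)\pi(b)},\qquad J_n'=\frac1n\sum w_{ab}K(V_a,V_b),$$
$$J_n''=E[J_n'\mid\mathcal X]=\frac1n\sum w_{ab}\langle f(U_a),f(U_b)\rangle.$$
Consistency is equivalent to $J_n\to\|f\|_2^2$. We have
$$\Big|J_n''-\frac1n\sum_a|f(U_a)|^2\Big|\le C\Delta_n(f).\tag{5}$$
By Lemma 5 and uniform continuity of $K$, almost surely for large $n$,
$$|J_n-J_n'|\le\omega(\epsilon)+\frac Cn\sum_b(1+c_b)\mathbf 1\{V_b\notin G\}.\tag{6}$$
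Here and later, $\omega(\epsilon)$ denotes a quantity that tends to $0$ with $\epsilon$.

**Sufficiency of (C).** Let $h$ be bounded and measurable, with values in a separable Hilbert space. Choose finitely many disjoint Borel sets $B_j$ that cover all but measure $\epsilon$, on each of which $h$ oscillates by at most $\epsilon$. Then
$$E\Delta_n(h)\le\epsilon+2\|h\|_\infty\Big(\epsilon+\sum_jE\Delta_n(\mathbf 1_{B_j})\Big).$$
So $E\Delta_n(h)\to0$. By (5), $J_n''\to\|f\|_2^2$ in probability.

For every $r>0$,
$$\frac{c_*}n\le\sup_u\frac1n\#\{a:|U_a-u|\le r\}+\frac{\Delta_n(\mathrm{id})}r.$$
By Glivenko–Cantelli, the first term has upper limit at most $(2r)^{d_1}$. Thus $c_*/n\to0$. Changing $V_b$ changes $J_n'$ by at most $C(1+c_b)/n$, so Efron–Stein gives $\operatorname{Var}(J_n'\mid\mathcal X)\le Cc_*/n\to0$.

Finally, with $h(u)=\Pr(V\notin G\mid U=u)$,
$$E\,\frac1n\sum_b(1+c_b)\mathbf 1\{V_b\notin G\}\le2\epsilon+E\Delta_n(h).$$
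By (6), $J_n-J_n'\to0$ in probability.

**Necessity of (C).** Choose $t$ with $|t|\le1$, $\int t\,d\lambda=0$ and $e:=\int t\psi\,d\lambda\ne0$. A small multiple of $\langle\psi(\cdot),\psi(v_0)\rangle$ works whenever $\psi(v_0)\ne0$.

Let $\lambda(B)=1/2$ and $h=2\mathbf 1_B-1$. Let $\mu_\pm$ have density $1\pm h(R_P(x))\,t(R_Q(y))$ relative to $P\otimes Q$. Then $f=m\pm he$.

Under either law, $\Pr(V_b\notin G\mid\mathcal X)\le2\epsilon$, so (6) gives $J_n-J_n'\to0$ in probability. Consistency and boundedness then give $EJ_n''\to|m|^2+|e|^2$ under both laws. Averaging these two limits yields
$$1-2E\Delta_n(\mathbf 1_B)=E\,\frac1n\sum w_{ab}h(U_a)h(U_b)\to1.$$
The sets with $E\Delta_n(\mathbf 1_B)\to0$ form an algebra. Every Borel set of measure at most $1/2$ is the intersection of two sets of measure $1/2$. This proves (C).

**Part (b).** For numbers $0\le z_b\le C$,
$$\frac1n\sum_b(1+c_b)z_b\le\frac{1+N}n\sum_bz_b+\frac Cn\sum_bc_b\mathbf 1\{c_b>N\}.\tag{7}$$
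Take $z_b=|U_b-u_b|$. Lemma 5 and (UI) give $\Delta_n(\mathrm{id})-\ell_n\to0$ almost surely. Hence (C) implies $\ell_n\to0$.

Conversely, suppose $\ell_n\to0$. Then $\Delta_n(h)\to0$ almost surely for continuous $h$. For bounded measurable $h$, approximate in $L^1$ by a continuous $h'$ with the same bound. Applying (7) and the strong law to $z_b=|h-h'|(U_b)$ shows that again $\Delta_n(h)\to0$ almost surely. This gives (C) and, by (5), $J_n''\to\|f\|_2^2$ almost surely.

By (6) and (7), $J_n-J_n'\to0$ almost surely. To treat $J_n'-J_n''$, delete the terms $(a,b)$ with $c_b>N$; the error is controlled by (UI). Given $\mathcal X$, what remains is centred and has bounded differences $C(1+N)/n$. McDiarmid's inequality and Borel–Cantelli show that it tends to zero almost surely. ∎

By (2), $T^\circ/(nD_n)$ differs by $o(1)$ from the estimator built with the kernel $K^\circ$, which has the same $\eta$. So Theorem 1 holds for it too.

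**(UI) cannot be dropped.** Take $d_1=1$ and $u_a=a/n$. Split the grid into $\lfloor\log n\rfloor$ nearly equal consecutive blocks, and make each block a star. Then $\ell_n\to0$. With probability tending to one, every centre $b$ has $|U_b-u_b|\le n^{-1/3}$. Let $B$ be the union of these intervals around the centres, along a subsequence so sparse that $\lambda(B)<1/2$. Along that subsequence $E\Delta_n(\mathbf 1_B)\ge1/2-o(1)$, so (C) fails.

## 5. Proof of Theorem 2 and Corollary 3

We combine the monotonicity argument of Shao and Zhang [13] for exchangeable pairs with a second-order Poincaré argument in the spirit of Chatterjee [14]. By scaling, assume $\operatorname{Var}W=1$. Subtract the mean from $W$; this changes none of its differences.

For a transposition $e$, put $\nabla_eF(\pi)=F(\pi e)-F(\pi)$. Let $\mathcal L=-\frac1n\sum_e\nabla_e$, so that
$$E[F\,\mathcal LF']=\frac1{2n}\sum_eE[\nabla_eF\,\nabla_eF'].$$
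The operator $\mathcal L$ commutes with every $\nabla_e$, because the transpositions form a conjugacy class.

The spectrum of $\mathcal L$ is known [15]. Its least nonzero eigenvalue is $1$, so
$$\operatorname{Var}F\le\frac1{2n}\sum_e\|\nabla_eF\|_2^2.\tag{8}$$
A centred function of two values of $\pi$ has components only in the representations $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$. On these, $\mathcal L$ has eigenvalues $1$, $2-2/n$ and $2$. Hence, with $Z=\mathcal L^{-1}W$,
$$\frac1{2n}\sum_e\|\nabla_eW\|_2^2\le2,\qquad \frac1{2n}\sum_e\|\nabla_eZ\|_2^2\le1.\tag{9}$$

**Step 1: second differences.** Always $|\nabla_eW|\le4M$. If $e$ and $e'$ overlap or coincide, put $\epsilon_{ee'}=8M$. If $e=(ab)$ and $e'=(cd)$ are disjoint, put
$$\epsilon_{ee'}=4(M_{ac}+M_{ad}+M_{bc}+M_{bd}).$$
In the disjoint case, only terms with one index in each transposition survive both differences. Therefore
$$\|\nabla_{e'}\nabla_eW\|_\infty\le\epsilon_{ee'},\qquad \sum_{e'}\epsilon_{ee'}\le16nM+8nM.$$
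By Schur's test, the symmetric matrix $(\epsilon_{ee'})$ has operator norm at most $24nM$.

The resolvent $\mathcal R=(I+\mathcal L)^{-1}$ is a Markov operator that commutes with all $\nabla_e$. Its eigenvalues on the components of $W$ are $x_1=1/3$, $x_2=(3-2/n)^{-1}\le2/5$ and $x_3=1/2$. Newton interpolation of $x/(1-x)$ at these points gives
$$Z=\Big[\frac{x_1}{1-x_1}+\frac{\mathcal R-x_1}{(1-x_1)(1-x_2)}+\frac{(\mathcal R-x_1)(\mathcal R-x_2)}{(1-x_1)(1-x_2)(1-x_3)}\Big]W.$$
The operator in brackets has norm at most $\frac12+\frac{10}3+\frac{28}3<14$ on $L^\infty$. Thus $\|\nabla_{e'}\nabla_eZ\|_\infty\le14\epsilon_{ee'}$.

**Step 2: two variances.** Define
$$\Gamma=\frac1{2n}\sum_e\nabla_eZ\,\nabla_eW,\qquad \Gamma^*=\frac1{2n}\sum_e|\nabla_eZ|\,\nabla_eW.$$
Then $E\Gamma=EW^2=1$. Also $E\Gamma^*=0$, since its $e$-th summand changes sign under $\pi\mapsto\pi e$.

Apply $\nabla_{e'}$ to the $e$-th summand of either sum. By Step 1 and the product rule for differences, the result has $L^2$ norm at most $\epsilon_{ee'}z_e$, where
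$$z_e=14\|\nabla_eW\|_2+\|\nabla_eZ\|_2.$$
By (9), $\sum_ez_e^2\le2n\cdot21^2$. So (8) gives
$$\max(\operatorname{Var}\Gamma,\operatorname{Var}\Gamma^*)\le\frac1{(2n)^3}\sum_{e'}\Big(\sum_e\epsilon_{ee'}z_e\Big)^2\le(252M)^2.\tag{10}$$

**Step 3: Stein's equation.** Let $f$ be the bounded solution of $f'(x)-xf(x)=\mathbf 1\{x\le z\}-\Phi(z)$. Then $|f'|\le1$, and $xf(x)$ is nondecreasing and bounded by $1$ in absolute value [16, Lemma 2.3]. So $f'$ is a difference of two nondecreasing functions, each bounded by $1$ in absolute value.

Since $W=\mathcal LZ$,
$$E[Wf(W)]=E[\Gamma f'(W)]+\frac1{2n}\sum_eE\Big[\nabla_eZ\int_0^{\nabla_eW}\big(f'(W+t)-f'(W)\big)dt\Big].$$
For nondecreasing $h$ and any real $y$,
$$0\le\int_0^y\big(h(W+t)-h(W)\big)dt\le y\,\big(h(W+y)-h(W)\big).$$
Each monotone part $h$ of $f'$ therefore contributes to the last sum at most
$$\frac1{2n}\sum_eE\big[|\nabla_eZ|\,\nabla_eW\,\nabla_eh(W)\big]=-2E[\Gamma^*h(W)]\le2E|\Gamma^*|$$
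in absolute value. The equality uses the sign change noted in Step 2. By (10),
$$|\Pr(W\le z)-\Phi(z)|\le E|1-\Gamma|+4E|\Gamma^*|\le1260M.\qquad∎$$

**Proof of Corollary 3.** Apply Theorem 2 with $t_{ab}(i,j)=2s_{ab}K_{ij}$, for which $M\le(1+c_*)\|K\|_\infty$. When $\sum w_{ab}^2$ exceeds a suitable constant, (4) gives the stated bound. Otherwise the bound is trivial. For graphs, $\sum w_{ab}^2=\sum_a1/\deg(a)\ge n/k$. The last assertion was proved after (4). For $T^\circ$, use the bounded array $\tilde K$ in place of $K$. ∎

## 6. Proof of Theorem 4

The alternatives need not be contiguous to the null, and we have no rate of convergence for the ranks. The idea is to condition so that both optimal matchings are fixed while most of $\pi$ remains exactly uniform.

Write $\sigma=\sigma_n$ and $\nu=n\delta_n^2$. By Section 3, $\sigma\to\infty$ and $\|\tilde s\|\asymp\sigma$. By (A2),
$$\sigma\theta_n=n\|g_n\|_2^2=\nu\big(\|\gamma\|_2^2+o(1)\big).\tag{11}$$
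By (F1), the matrix $(|\tilde s_{ab}|)$ has bounded row sums, hence bounded operator norm. In particular,
$$E\sum_{a,b}|\tilde s_{ab}|\,|h(U_a)|\,|h'(U_b)|\le Cn\|h\|_2\|h'\|_2.\tag{12}$$

**Marking and conditioning.** Generate each observation from the two components in (A1). Put $I_a=1$ if it comes from $\rho_n$, and $I_a=0$ otherwise. Call $S=\{a:I_a=1\}$ the set of marked indices. Then $|S|=o_P(n)$.

Let $p_n$ be the density of the first marginal of $\rho_n$. Put $p_a=p_n(U_a)=E[I_a\mid\mathcal X]$, so that $E\sum_ap_a^2\le C\nu$.

Let $\Lambda_a=\sum_b\tilde s_{ab}^2$ and $\Lambda_S=\sum_{a\in S}\Lambda_a$. The $\Lambda_a$ are bounded and sum to $\|\tilde s\|^2$. By Cauchy–Schwarz,
$$E\Lambda_S=E\sum_a\Lambda_ap_a\le C\sigma\sqrt\nu.\tag{13}$$

Let $\mathcal F$ be generated by $\mathcal X$, the marks, the marked $Y_a$, and the *unordered set* of unmarked $Y_a$. This $\sigma$-field determines the set of all $Y$-values, and hence the grid point matched to each value. The unmarked observations come from a product law. Therefore, given $\mathcal F$, the restriction $\pi|_S$ is fixed, and $\pi|_{S^c}$ is a uniform bijection onto the remaining indices.

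Let $\hat m$ be the average of $\psi(v_{\pi(a)})$ over $a\notin S$. It is $\mathcal F$-measurable, and $\hat m=o_P(1)$. Put $\xi_a=\psi(v_{\pi(a)})-\hat m$. Since $\tilde s$ has zero row sums,
$$T^\circ=\sum_{a,b}\tilde s_{ab}\langle\xi_a,\xi_b\rangle=T_{00}+2T_{01}+T_{11},$$
where the three sums run over $S^c\times S^c$, $S^c\times S$ and $S\times S$.

**Step 1: unmarked pairs.** We may work on the event $|S|\le n/2$. Since $\sum_{a\notin S}\xi_a=0$, distinct unmarked $a,b$ satisfy $E[\langle\xi_a,\xi_b\rangle\mid\mathcal F]=O(1/n)$. Thus $E[T_{00}\mid\mathcal F]=O(1)$.

Apply (3) conditionally. Both arrays have bounded row sums, so the second term of (3) is $O(1/n)$. By (F1) and (F2),
$$\operatorname{Var}(T_{00}\mid\mathcal F)=(2\tau^2+o_P(1))\big(\|\tilde s\|^2-O(\Lambda_S+1)\big)+O(1/n).$$
Hence $T_{00}=O_P(\sigma)$ in all cases.

If $\nu=O(\sigma)$, then (13) shows that this variance is $\sigma^2(1+o_P(1))$. Theorem 2, applied conditionally with $M=O(1)$, then gives
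$$T_{00}/\sigma\Rightarrow N(0,1).\tag{14}$$

**Step 2: mixed pairs.** Write $T_{01}=\sum_{a\notin S}\langle z_a,\xi_a\rangle$, where $z_a=\sum_{b\in S}\tilde s_{ab}\xi_b$ is $\mathcal F$-measurable. Given $\mathcal F$, this is a centred linear permutation statistic. By Hoeffding's variance formula, its conditional variance is at most $C\sum_a|z_a|^2$.

The marks are independent given $\mathcal X$, so
$$E\sum_a|z_a|^2\le C\,E\sum_a\Big(\sum_b|\tilde s_{ab}|I_b\Big)^2\le C\Big(E\Lambda_S+E\sum_bp_b^2\Big)\le C(\sigma\sqrt\nu+\nu).$$
Thus $T_{01}=O_P\big((\sigma+\nu)^{3/4}\big)=o_P(\sigma+\nu)$.

**Step 3: population ranks for marked pairs.** Let $\bar m=E[\psi(V)\mid I=0]$. It tends to $0$, because $E\psi(V)=0$ and $\Pr(I=1)\to0$. Put
$$\zeta_a=I_a(\psi(V_a)-\bar m),\qquad T_{11}'=\sum_{a,b}\tilde s_{ab}\langle\zeta_a,\zeta_b\rangle.$$
By Lemma 5, with probability tending to one,
$$|T_{11}-T_{11}'|\le C\sum_{a,b}|\tilde s_{ab}|I_aI_b\Big(\omega(\epsilon)+|\hat m|+|\bar m|+\mathbf 1\{V_a\notin G_n\}\Big).$$
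By (12), $\sum|\tilde s_{ab}|I_aI_b=O_P(\nu)$.

The part containing the indicator has expectation at most $Cn\|p_n'\|_2\|p_n\|_2$, where $p_n'(u)=\Pr(I=1,V\notin G_n\mid U=u)$. By (A1), $p_n'\le\delta_nH_1$ and $\int p_n'\le\delta_n\int_{G_n^c}H_2$. So for every $t>0$,
$$\|p_n'\|_2^2\le\delta_n^2\Big(t\int_{G_n^c}H_2\,d\lambda+\int_{\{H_1>t\}}H_1^2\,d\lambda\Big).$$
Choosing $t$ large and then $\epsilon$ small shows that $T_{11}-T_{11}'=o_P(\nu)$.

**Step 4: the signal.** Given $I=0$, the variables $U$ and $V$ are independent. Hence $E[(1-I)(\psi(V)-\bar m)\mid U]=0$, and so
$$E[\zeta_a\mid\mathcal X]=g_n(U_a)-\bar m.$$
Given $\mathcal X$, the $\zeta_a$ are independent, and their first and second absolute moments are at most $Cp_a$. Splitting $T_{11}'$ into its linear and degenerate quadratic parts gives
$$\operatorname{Var}(T_{11}'\mid\mathcal X)\le C\sum_a\Big(\sum_b|\tilde s_{ab}|p_b\Big)^2+C\sum_{a,b}\tilde s_{ab}^2p_ap_b\le C\sum_ap_a^2=O_P(\nu).$$
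The zero row sums remove $\bar m$ from the conditional mean:
$$E[T_{11}'\mid\mathcal X]=\nu\,\mathcal Q_n(g_n/\delta_n),\qquad \mathcal Q_n(h):=\frac1n\sum_{a,b}\tilde s_{ab}\langle h(U_a),h(U_b)\rangle.$$

Let $h$ be continuous with $\int h\,d\lambda=0$. Lemma 5, $c_*=O(1)$ and $\ell_n\to0$ give $\Delta_n(h)\to0$. Therefore
$$\frac1n\sum_{a,b}s_{ab}\langle h(U_a),h(U_b)\rangle\to\|h\|_2^2\quad\text{in probability.}$$
By (F1), $s_{ab}-\tilde s_{ab}=x_a+x_b$ for $a\ne b$, with $\max|x_a|=O(1/n)$. So replacing $s$ by $\tilde s$ changes this average by at most
$$C\Big|\frac1n\sum_bh(U_b)\Big|+O(1/n)=o_P(1).$$
Thus $\mathcal Q_n(h)\to\|h\|_2^2$ in probability.

Since $\int\gamma\,d\lambda=0$, such functions $h$ approximate $\gamma$ in $L^2$. By (12) and (A2), $\mathcal Q_n(g_n/\delta_n)\to\|\gamma\|_2^2$ in probability. As $\sqrt\nu=o(\sigma+\nu)$, Steps 3 and 4 give
$$T_{11}=\nu\|\gamma\|_2^2+o_P(\sigma+\nu).$$

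**Conclusion.** By (11) and Steps 2–4,
$$T^\circ=T_{00}+\sigma\theta_n+o_P(\sigma+\nu).$$
Now (14) gives (i), and $T_{00}=O_P(\sigma)$ gives (ii). By Corollary 3, the null critical value is $\sigma(\Phi^{-1}(1-\alpha)+o(1))$. The power formula follows by passing to subsequences along which $\theta_n$ converges in $[0,\infty]$.

It remains to treat $T$. Put $\beta=\sum_a(c_a-1)^2=o(\sigma)$ and $\kappa_j=K_{j\cdot}/(n-2)$. Let $\bar\kappa$ be the average of $\kappa_{\pi(a)}$ over $a\notin S$. Since $\sum_a(c_a-1)=0$, (1) gives
$$L=\sum_a(c_a-1)(\kappa_{\pi(a)}-\bar\kappa).$$
Given $\mathcal F$, the unmarked part is centred with variance $O(\beta)$. The marked part has expected absolute value at most $C\,E\sum_a|c_a-1|p_a\le C\sqrt{\beta\nu}$. So $L=o_P(\sigma+\nu)$. Under the null, $L=O_P(\sqrt\beta)=o_P(\sigma)$. All the conclusions therefore transfer to $T$. ∎
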